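# Small fractional parts of $k$-th powers over a function field

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

The fractional part $\{x\}$ of a Laurent series $x\in\mathbf F_q((1/t))$ is what remains when the non-negative powers of $t$ are deleted. Its size $\|x\|=q^{\deg\{x\}}$ plays the part of the distance from a real number to the nearest integer. By Dirichlet's theorem, for any $\alpha$ there is a non-zero polynomial $f$ of degree at most $d$ with $\|\alpha f\|<q^{-d}$. Heilbronn's problem asks how much of this survives when the multiplier is required to be a $k$-th power. For background we refer to [Ba] in the case of the integers, and to [LLW] in the case of polynomials.

Fix $k\ge2$, and let $\mathbf F_q$ have characteristic $p>k$. We shall study
$$
\mu(\alpha,d)=\min\{\|\alpha f^k\| : 0\ne f\in\mathbf F_q[t],\ \deg f\le d\}.
$$
The analogue of the classical conjecture is that $\mu(\alpha,d)\ll q^{-(1-\varepsilon)d}$, uniformly in $\alpha$. The exponent $1$ could not be increased (Example 2.3). We shall prove that, *for every $\alpha$ and every $d\ge1$,*
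$$
\mu(\alpha,d)<(k+2)^{6d+3}\,q^{3-d}\qquad\text{if } p>kd,\tag{I}
$$
*and, with no relation between $p$ and $d$,*
$$
\mu(\alpha,d)<(k+2)^{8d+4}\,q^{4-(\theta_k-2k/p)d},\qquad \theta_k=\frac{k(2k+1)}{3k^2+k-1}.\tag{II}
$$
As $q>kd$ in (I), its right hand side is $q^{-(1-o(1))d}$ when $d\to\infty$. Thus (I) establishes the conjectured exponent whenever the characteristic exceeds $kd$. In (II) the field may be kept fixed, and it may be a prime field. We have $\theta_2=10/13$, $\theta_3=21/29$, and $\theta_k>2/3$ for all $k$. Hence the exponent $\theta_k-\varepsilon$ is admissible over every finite field whose characteristic is large in terms of $k$ and $\varepsilon$. We do not obtain the full exponent $1-\varepsilon$ for fixed $p$ and $d\to\infty$; the remaining obstacle is described at the end of §5.

Over the integers the question goes back to Hardy and Littlewood [HL]. For $k=2$, Heilbronn [He] obtained the exponent $1/2$ and Zaharescu [Za] the exponent $4/7$. For large $k$, Wooley [Wo] obtained an exponent of order $1/(k\log k)$. Over $\mathbf F_q[t]$, positive exponents for more general polynomials were obtained by Yamagishi [Ya], using the Weyl estimates of [LLW]. For $\alpha f^k$, the Chevalley–Warning theorem gives $1/k$, and we know of no better exponent in the literature.

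The closest work in method is that of Sawin [Sa], which develops an idea of Pugin [Pu] and has been continued by Hase-Liu [Ha]. There Weyl sums are bounded in terms of a singular locus, whose dimension is estimated by tangent space calculations according to the multiplicities of roots. Our §3 uses calculations of the same kind. However, even square-root cancellation in each Weyl sum would give only the exponent $1/2$ by the usual Fourier argument, and (I) and (II) both lie beyond this.

We shall work instead with the projective variety $X$ of all solutions, and describe a point of $X$ through the configuration of poles, labelled by their orders, of a rational function which approximates $\alpha$. If $X$ had a small singular locus, the estimate of Hooley and Katz ([Ho], see also [GL]) would supply a rational point. In fact $X$ can have components of much more than the expected dimension. The point of the method is that these are *disjoint* linear spaces, provided that the approximations are rigid. If one of them is defined over $\mathbf F_q$, it contains a solution. If none is, their contribution to each cohomology group has trace zero, and the count goes through as though they were absent.

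Rigidity can fail only through poles whose order is divisible by $p$, which explains the hypothesis of (I). For (II) we show that the non-rigid approximations satisfy a single linear differential equation, and we extract a solution from it by the Riemann–Roch theorem. The differential equation comes from a Wronskian argument in the tradition of Osgood [Os] and Mason [Ma].

The approximations are introduced in §2, and the singular points of $X$ are analysed in §3. We prove (I) in §4 (Theorem 4.1) and (II) in §5 (Theorem 5.1). Three standard facts about étale cohomology are collected in the Appendix.

## §2. Rational approximants

Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\mathbf F_q$, and let $\overline{\mathbf F}$ be the algebraic closure of $\mathbf F_q$ in $\Omega$. For $x\in\Omega((1/t))$ we write $\deg x$ for the highest exponent which occurs ($\deg0=-\infty$), $[x]=x-\{x\}$ for the polynomial part, and $\operatorname{res}x$ for the coefficient of $t^{-1}$. Let $\mathcal P_d$ be the space of polynomials of degree at most $d$. The series $\alpha\in\mathbf F_q((1/t))$ is fixed from now on.

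**Definition:** For $d\ge0$ and $m\ge1$, $X(d,m)$ is the subscheme of $\mathbf P(\mathcal P_d)=\mathbf P^d$ defined by the $m$ forms
$$
\varphi_j(f)=\operatorname{res}(t^{j-1}\alpha f^k),\qquad 1\le j\le m .
$$

These forms have degree $k$ and coefficients in $\mathbf F_q$. They vanish at $f$ exactly when $\deg\{\alpha f^k\}<-m$. So $X(d,m)$ has an $\mathbf F_q$-point if and only if $\mu(\alpha,d)\le q^{-m-1}$.

Let $r\in\Omega(t)$. Write $r=A_r/D_r$ in lowest terms, with $D_r=\prod_x(t-x)^{e_x}$. A pole $x$ will be called *wild* if $p$ divides its order $e_x$, and *tame* otherwise. We put
$$
f_r=\prod_{x}(t-x)^{\lceil e_x/k\rceil},\qquad
g_r=\prod_{x\ \mathrm{tame}}(t-x)^{\lceil e_x/k\rceil},\qquad
W_r=\prod_{x\ \mathrm{wild}}(t-x)^{e_x}.
$$
Then $W_r\in\Omega[t^p]$, the product $g_r^kW_rr$ is a polynomial, and $g_r^kW_r$ divides $f_r^k$. For a polynomial $f$, the function $f^kr$ is a polynomial if and only if $f_r$ divides $f$.

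**Definition:** We call $r$ a *$(d,m)$-approximant* if $\deg f_r\le d$ and $\deg f_r^k(\alpha-r)<-m$. The set of these is denoted by $E(d,m)$. An approximant is *transcendental* if it does not belong to $\overline{\mathbf F}(t)$.

For $r\in E(d,m)$, let
$$
L_r=\{f\in\mathcal P_d : f^kr\text{ is a polynomial and }\deg f^k(\alpha-r)<-m\}.
$$
This is the vector space $f_r\mathcal P_{n(r)}$ for some $n(r)\ge0$. We have $n(r)\ge\nu$ if and only if $r\in E(d-\nu,m+k\nu)$.

**Proposition 2.1.** *The set of $\Omega$-points of $X(d,m)$ is the disjoint union of the linear spaces $\mathbf P(L_r)$, $r\in E(d,m)$. If no element of $E(d,m)$ is transcendental, then $E(d,m)$ has at most $k^d$ elements.*

*Proof.* Each $\mathbf P(L_r)$ is clearly contained in $X(d,m)$. Conversely, a point $[f]$ of $X(d,m)$ lies in $\mathbf P(L_r)$ for exactly one $r$, namely $r=[\alpha f^k]/f^k$.

Suppose that no approximant is transcendental. The generic point of any irreducible component of $X(d,m)_{\overline{\mathbf F}}$ then lies in a space $\mathbf P(L_r)$ which is defined over $\overline{\mathbf F}$, so the component is equal to this space. Hence the spaces $\mathbf P(L_r)$ are precisely the irreducible components. By Bézout's theorem there are at most $k^d$ of them. $\square$

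We shall need to differentiate approximants with respect to their coefficients. Let $K_r$ be the field generated over $\overline{\mathbf F}$ by the tame poles of $r$ and the coefficients of $W_r$ and $A_r$. Then $r\in K_r(t)$, and $f_r$ is algebraic over $K_r$. An $\overline{\mathbf F}$-derivation $\delta$ of $K_r$ acts coefficientwise on $K_r((1/t))$.

**Lemma 2.2.** *For such a derivation $\delta$:*

*(a) $\deg\delta r\le\deg(\alpha-r)$.*

*(b) The finite poles of $\delta r$ are among those of $r$. The order is at most $e_x+1$ at a tame pole and at most $2e_x$ at a wild pole.*

*(c) If $\delta r=0$, then $\delta=0$.*

*Proof.* Part (a) holds because $\delta\alpha=0$ and $\delta$ does not raise degrees. Part (b) follows from
$$
\delta r=\frac{\delta A_r}{D_r}-r\,\frac{\delta D_r}{D_r},\qquad
\frac{\delta D_r}{D_r}=\frac{\delta W_r}{W_r}-\sum_{x\ \mathrm{tame}}\frac{e_x\,\delta x}{t-x}.
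$$
If $\delta r=0$, then $D_r$ divides $\delta D_r$. As $D_r$ is monic, this gives $\delta D_r=0$, and then $\delta A_r=0$. The second formula now shows that $\delta x=0$ for each tame pole, and that $\delta W_r=0$. $\square$

*Example 2.3: The exponent cannot exceed $1$.* For fixed $f\ne0$, the set of $\alpha$ modulo $\mathbf F_q[t]$ with $\deg\{\alpha f^k\}<-m$ has Haar measure $q^{-m}$. There are fewer than $q^{d+1}$ monic polynomials of degree at most $d$. Taking $m=d+1$, we see that $\mu(\alpha,d)\ge q^{-d-1}$ for some $\alpha$.

*Example 2.4: Conjugate components of excess dimension.* Let $g\in\mathbf F_{q^2}[t]$ be monic of degree $e\ge 1$ and coprime to its conjugate $\bar g$. Let $\omega\in\mathbf F_{q^2}$ be non-zero with $\bar\omega=-\omega$. Choose $A$ of degree less than $ke$ with $A\bar g^k\equiv\omega \pmod{g^k}$. Then $A\bar g^k-\bar Ag^k=\omega$, so $r=A/g^k$ satisfies $\deg(r-\bar r)=-2ke$.

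For $\alpha=(r+\bar r)/2$, both $r$ and $\bar r$ are $(e,ke-1)$-approximants. Hence $X(e+n,\,ke-kn-1)$ contains two conjugate copies of $\mathbf P^n$. Their dimension exceeds the expected dimension $(k+1)n-(k-1)e+1$ as long as $kn<(k-1)e-1$.

## §3. The singular points of the variety of solutions

Let $X=X(d,m)$. We say that a point of $X$ is *singular* if the differentials of $\varphi_1,\dots,\varphi_m$ are linearly dependent there. Away from such points, $X$ is smooth of dimension $d-m$.

**Lemma 3.1.** *Let $[f]\in\mathbf P(L_r)$ be a singular point of $X$. Then $K_r$ has transcendence degree at most $kd/p$ over $\overline{\mathbf F}$.*

*Proof.* The differential of $\varphi_j$ at $f$ is $h\mapsto k\operatorname{res}(t^{j-1}\alpha f^{k-1}h)$. A linear relation among these is therefore given by a polynomial $\beta\ne0$, of degree less than $m$, such that $\operatorname{res}(\beta\alpha f^{k-1}h)=0$ for all $h\in\mathcal P_d$. In other words, $\deg\{\beta\alpha f^{k-1}\}<-d-1$. In the identity
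$$
f\,[\beta\alpha f^{k-1}]-\beta f^kr=\beta f^k(\alpha-r)-f\,\{\beta\alpha f^{k-1}\},
$$
the left hand side is a polynomial and the right hand side has negative degree. So both vanish, and
$$
\beta f^{k-1}r\ \text{ is a polynomial.}\tag{$*$}
$$

Write $g=g_r$, $W=W_r$ and $f=gu$. Then $W$ divides $u^k$. Let $\delta$ be an $\overline{\mathbf F}$-derivation of $K_r$ which kills the coefficients of $W$. We apply $\delta$ to the polynomial $B=g^kWr\in K_r[t]$, and then multiply by $\beta u^k/W$. The result is
$$
\beta f^k\,\delta r=\beta\,\frac{u^k}{W}\,\delta B-k\,u\,\delta g\cdot\beta f^{k-1}r .
$$
By $(*)$, the right hand side is a polynomial. By Lemma 2.2(a), the left hand side has negative degree. Hence $\delta r=0$, and $\delta=0$ by Lemma 2.2(c).

A finitely generated field extension with no non-zero derivation is algebraic. So $K_r$ is algebraic over the field generated over $\overline{\mathbf F}$ by the coefficients of $W$. As $W$ is a monic polynomial in $t^p$ of degree at most $kd$ in $t$, the lemma follows. $\square$

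**Proposition 3.2.** *Let $1\le\nu\le d$, and suppose that no element of $E(d-\nu,m+k\nu)$ is transcendental. Let $Y\subseteq X$ be the union of the finitely many spaces $\mathbf P(L_r)$ with $r\in E(d-\nu,m+k\nu)$. Then the singular points of $X-Y$ form a set of dimension at most $\nu-1+\lfloor kd/p\rfloor$.*

*Proof.* Let $[f]\in\mathbf P(L_r)$ be the generic point of a component of this set. As $[f]\notin Y$, we have $f=f_rh$ with $\deg h\le n(r)\le\nu-1$. The polynomial $f_r$ is algebraic over $K_r$, and $h$ is determined up to a scalar by at most $\nu-1$ parameters. The bound now follows from Lemma 3.1. $\square$

To use this we must know when transcendental approximants can occur.

**Proposition 3.3.** *Let $r$ be a transcendental $(d_0,m_0)$-approximant with $\tau$ tame poles. Then*
$$
m_0<\tau+\deg W_r\qquad\text{and}\qquad (k-1)\tau<kd_0-m_0 .
$$

*Proof.* Since $K_r\neq\overline{\mathbf F}$, it has a non-zero $\overline{\mathbf F}$-derivation $\delta$, and $\delta r\ne0$ by Lemma 2.2(c). The degree of a non-zero rational function is at least minus the degree of its denominator. So parts (a) and (b) of Lemma 2.2 give
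$$
m_0+k\deg f_r<\sum_{x\ \mathrm{tame}}(e_x+1)+2\deg W_r .
$$
The right hand side equals $\deg D_r+\tau+\deg W_r$, and $\deg D_r\le k\deg f_r$. This proves the first inequality.

At a tame pole we have $e_x+1\le2k\lceil e_x/k\rceil-(k-1)$. The right hand side is therefore also at most $2k\deg f_r-(k-1)\tau$. This proves the second inequality. $\square$

## §4. The theorem in large characteristic

**Theorem 4.1.** *Let $k\ge2$, $d\ge1$ and $p>kd$. For every $\alpha\in\mathbf F_q((1/t))$ there is a non-zero $f\in\mathbf F_q[t]$, of degree at most $d$, such that*
$$
\|\alpha f^k\|<(k+2)^{6d+3}q^{3-d}.
$$

The proof rests on a variant of the Hooley–Katz estimate which allows singularities of any dimension, provided that they come in disjoint conjugate pieces. The pieces may contribute to cohomology in every degree, and we make no attempt to compute these contributions. Put
$$
\lambda=\frac{\log(k+2)}{\log q}.
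$$

**Proposition 4.2.** *Let $X\subseteq\mathbf P^d$ be defined over $\mathbf F_q$ by $m\ge1$ forms of degree $k$, and let $N=d-m$. Let $Y$ be a (possibly empty) union of at most $k^d$ pairwise disjoint linear subspaces of $X_{\overline{\mathbf F}}$, which are permuted by Frobenius, none being fixed. Suppose that the singular points of $X-Y$ form a set of dimension at most $N-c$, where $c$ is an integer with*
$$
2+(4d+2)\lambda<c\le N .
$$
*Then $X$ has an $\mathbf F_q$-point.*

*Proof.* Cohomology is taken over $\overline{\mathbf F}$, with coefficients in $\mathbf Q_\ell$ for some $\ell\ne p$, and $F$ denotes the geometric Frobenius. Let $X'=X-Y$, let $T$ be the set of singular points of $X'$, and let $X''=X'-T$. These are all defined over $\mathbf F_q$. Let $i_0$ be the largest even integer not exceeding $c-2$. Then $i_0\ge0$ and $c-2\le i_0+1<N$.

We begin with the low degree cohomology of $X'$. The group $H^i_Y(X)$ is the direct sum of the groups with supports in the individual linear spaces. These summands are permuted by $F$ and none is fixed, so $F^{-1}$ has trace zero on $H^i_Y(X)$, for every $i$.

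Let $A^i$ be the image of $H^i_Y(X)$ in $H^i(X)$. Let $a_i$, $h_i$, $t_i$ be the traces of $F^{-1}$ on $A^i$, $H^i(X)$, $H^i(X')$ respectively. The exact sequence
$$
0\to H^i(X)/A^i\to H^i(X')\to H^{i+1}_Y(X)\to A^{i+1}\to0
$$
gives $t_i=h_i-a_i-a_{i+1}$.

We have $a_0=0$, because $H^0_Y(X)\to H^0(X)$ is injective. By (A1) of the Appendix, $H^i(X)\cong H^i(\mathbf P^d)$ for $i\le i_0+1$. In particular $a_{i_0+1}=0$, since $i_0+1$ is odd. The terms $a_i$ thus cancel in the alternating sum, and
$$
\sum_{i=0}^{i_0}(-1)^it_i=1+q^{-1}+\dots+q^{-i_0/2}.
$$

Next we pass to high degree cohomology with compact supports. Let $i\le i_0$. By (A2) we have $H^i(X')\cong H^i(X'')$. Since $\dim T\le N-c$, we also have $H^{2N-i}_c(X'')\cong H^{2N-i}_c(X')$. As $X''$ is smooth of pure dimension $N$, Poincaré duality shows that $F$ has trace $q^Nt_i$ on $H_c^{2N-i}(X')$. There is no cohomology above degree $2N$. Hence the degrees $j\ge 2N-i_0$ contribute at least $q^N$ to the trace formula
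$$
\#X'(\mathbf F_q)=\sum_j(-1)^j\operatorname{Tr}\bigl(F\mid H^j_c(X')\bigr).
$$

In the remaining degrees, the eigenvalues of $F$ have absolute value at most $q^{N-(i_0+1)/2}$, by [De]. By (A3), the total dimension of $H_c^*(X')$ is at most
$$
(k+2)^{2d}+(d+1)k^d\le(k+2)^{2d+1}.
$$
Therefore
$$
\#X'(\mathbf F_q)\ge q^N\bigl(1-(k+2)^{2d+1}q^{-(c-2)/2}\bigr)>0 .\qquad\square
$$

**Corollary 4.3.** *Let $m\ge1$ and $\nu\ge1$ satisfy*
$$
d-m-\nu-\lfloor kd/p\rfloor>1+(4d+2)\lambda .
$$
*If no element of $E(d-\nu,m+k\nu)$ is transcendental, then $X(d,m)$ has an $\mathbf F_q$-point.*

*Proof.* By Proposition 2.1, the set $E(d-\nu,m+k\nu)$ has at most $k^d$ elements. It is permuted by Frobenius. If some element $r$ is fixed, then $f_r\in\mathbf F_q[t]$, and $[f_r]$ is the required point.

Otherwise, the corresponding subspaces $\mathbf P(L_r)$ of $X(d,m)$ are disjoint and none is fixed. By Proposition 3.2, we may apply Proposition 4.2 with $c=d-m-\nu+1-\lfloor kd/p\rfloor$. $\square$

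*Proof of Theorem 4.1.* Let $m=\lfloor d-(6d+3)\lambda-3\rfloor$. It suffices to show that $\mu(\alpha,d)\le q^{-m-1}$. This is trivial if $m\le0$, so assume $m\ge1$. Put
$$
N=d-m,\qquad \nu=\lceil N/3\rceil,\qquad d_0=d-\nu,\qquad m_0=m+k\nu .
$$
Then $m_0-d_0=(k+1)\nu-N\ge0$.

As $p>kd$, a $(d_0,m_0)$-approximant has no wild poles, and it has at most $d_0$ tame poles. By the first inequality of Proposition 3.3, it cannot be transcendental. Finally $\lfloor kd/p\rfloor=0$, and
$$
N-\nu\ge\tfrac23(N-1)\ge(4d+2)\lambda+\tfrac43 .
$$
So Corollary 4.3 applies. $\square$

## §5. The theorem in the general case

When $p$ is fixed and $d$ is large, transcendental approximants can occur. For example, if $\alpha=\gamma^p$, then the $p$-th powers of a family of approximations to $\gamma$ approximate $\alpha$, and all their poles are wild. We shall show that, in a certain range of parameters, one transcendental approximant is enough to produce a solution over $\mathbf F_q$.

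**Theorem 5.1.** *Let $p>k\ge2$ and $d\ge1$, and let $\theta_k=k(2k+1)/(3k^2+k-1)$. For every $\alpha\in\mathbf F_q((1/t))$ there is a non-zero $f\in\mathbf F_q[t]$, of degree at most $d$, such that*
$$
\|\alpha f^k\|<(k+2)^{8d+4}q^{4-(\theta_k-2k/p)d}.
$$

The next two propositions concern integers $d_0\ge0$ and $m_0\ge1$ which satisfy
$$
(2k+1)(kd_0-m_0)\le k(k-1)d_0.\tag{H}
$$
Let $M$ be the set of transcendental $(d_0,m_0)$-approximants. It is stable under $\operatorname{Aut}(\Omega/\mathbf F_q)$, so it is either empty or infinite. A prime on a function will denote $d/dt$.

**Proposition 5.2.** *Assume (H), and suppose that $M\ne\emptyset$. Then there exist $a,b\in\mathbf F_q(t)$ such that $r'=ar+b$ for all $r\in M$.*

*Proof.* Let $r_1,r_2,r_3\in M$, and let $\Delta$ be the determinant whose rows are $(1,r_i,r_i')$. Let $R_i$ be the product of the factors $t-x$ over the tame poles of $r_i$, and write $D_i=D_{r_i}$. Differentiation does not increase the order of a wild pole. Hence $D_iR_i$ clears the denominators of the $i$-th row, and $\Delta\prod_iD_iR_i$ is a polynomial.

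Put $y_i=r_i-\alpha$. By column operations, $\Delta$ is a sum of terms $\pm y_iy_j'$ with $i\ne j$. We have
$$
\deg D_iy_i<-m_0,\qquad \deg D_iy_i'<-m_0,\qquad \deg D_i\le kd_0 .
$$
With $\sigma=kd_0-m_0$, Proposition 3.3 gives $\deg R_i<\sigma/(k-1)$. Therefore
$$
\deg\Bigl(\Delta\prod_iD_iR_i\Bigr)<kd_0-2m_0+\frac{3\sigma}{k-1}=\frac{(2k+1)\sigma-k(k-1)d_0}{k-1}\le0 ,
$$
and so $\Delta=0$.

Two distinct elements of $M$ determine a unique pair $a,b\in\Omega(t)$ for which both satisfy $r'=ar+b$. The vanishing of $\Delta$ shows that all elements of $M$ satisfy the same equation. By uniqueness, $a$ and $b$ are fixed by $\operatorname{Aut}(\Omega/\mathbf F_q)$. Hence they lie in $\mathbf F_q(t)$. $\square$

**Proposition 5.3.** *Assume (H), and suppose that $M\ne\emptyset$. Then there is a non-zero $f\in\mathbf F_q[t]$ such that*
$$
\deg f\le d_0+kd_0/p,\qquad \deg\{\alpha f^k\}<-m_0+k^2d_0/p .
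$$

*Proof.* Let $a,b$ be as in Proposition 5.2. At a tame pole of $r\in M$, the derivative $r'$ has a pole of larger order than $r$. So every tame pole of $r$ is a pole of $a$ or of $b$. It follows that $g_r$ belongs to $\overline{\mathbf F}[t]$ and takes only finitely many values as $r$ ranges over $M$. As $M$ is infinite, we may choose $r_1\ne r_2$ in $M$ with $g_{r_1}=g_{r_2}=g$. The polynomial $g$ need not be defined over $\mathbf F_q$, and our task is to replace it by one which is.

*First step: a family of vector bundles.* Let $s=t^p$, and let
$$
\mathcal V=\{(U,C)\in\Omega(s)\times\Omega(t) : C'=aC+bU\}.
$$
This is a vector space over $\Omega(s)$, defined over $\mathbf F_q(s)$. It contains the independent vectors $(1,r_1)$ and $(1,r_2)$. The ratio of two non-zero solutions of $C'=aC$ has derivative zero, so it lies in $\Omega(s)$. Hence $\mathcal V$ has dimension exactly $2$.

For a monic $h\in\overline{\mathbf F}[t]$, we define a vector bundle $\mathcal E(h)$ on the projective $s$-line, with generic fibre $\mathcal V$, by the following local conditions:

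- at $s=x^p$, where $x\in\Omega$: both $U$ and $h^kC$ are regular at $t=x$;
- at $s=\infty$: $\deg(h^kU)\le kd_0$ and $\deg h^k(\alpha U-C)<-m_0$.

Each condition does define a lattice in $\mathcal V$. Indeed, it defines a lattice in the ambient space $\Omega(s)\times\Omega(t)$ of dimension $p+1$ (completed, in the case of $\infty$), and we intersect this with $\mathcal V$.

For $i=1,2$, the pair $(W_{r_i},W_{r_i}r_i)$ is a global section of $\mathcal E(g)$, because $g^kW_{r_i}r_i$ is a polynomial and $g^kW_{r_i}$ divides $f_{r_i}^k$. These two sections are generically independent, so
$$
\deg\mathcal E(g)\ge0 .
$$

*Second step: a local formula for the degree.* The lattice at $s=x^p$ depends only on $i=\operatorname{ord}_xh$. Let $\iota_x(i)$ be the length of its quotient by the lattice for $i=0$.

For $j\in\mathbf Z$, let $J(j)$ be the degree of the bundle which agrees with $\mathcal E(1)$ at the finite points and is defined at $\infty$ by
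$$
\deg U\le kd_0-j,\qquad \deg(\alpha U-C)<-m_0-j .
$$
The function $J$ is non-increasing. Increasing $j$ by $p$ multiplies the lattice at $\infty$ by $s^{-1}$, so $J(j+p)=J(j)-2$. It follows that any two values of $\epsilon(j)=J(j)+2j/p$ differ by less than $2$. Putting $\gamma_x(i)=\iota_x(i)-2ki/p$, we obtain
$$
\deg\mathcal E(h)=J(k\deg h)+\sum_x\iota_x(\operatorname{ord}_xh)
=\epsilon(k\deg h)+\sum_x\gamma_x(\operatorname{ord}_xh).
$$

*Third step: descent to $\mathbf F_q$.* As $\mathcal V$ is defined over $\mathbf F_q(s)$, the function $\gamma_x$ depends only on the Frobenius orbit of $x\in\overline{\mathbf F}$. For each orbit, choose among the multiplicities of $g$ at the points of that orbit one which maximizes this function. Let $h$ be the monic polynomial which has the chosen multiplicity at every point of the orbit. Then $h\in\mathbf F_q[t]$, and the formula of the second step gives
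$$
\deg\mathcal E(h)>\deg\mathcal E(g)-2\ge-2 .
$$
By the Riemann–Roch theorem, $\mathcal E(h)$ has a non-zero global section. The global sections are the solutions of a system of linear equations over $\mathbf F_q$ in the coefficients of the polynomials $U$ and $h^kC$. So there is a non-zero section $(U,C)$ defined over $\mathbf F_q$.

If $U$ were zero, then $h^kC$ would be a polynomial of negative degree, and $C$ would be zero too. Hence $U=u^p$ for some non-zero $u\in\mathbf F_q[t]$, and
$$
\deg(h^ku^p)\le kd_0,\qquad \deg\{\alpha h^ku^p\}<-m_0 .
$$
In particular $\deg u\le kd_0/p$. Let $f=hu^{\lceil p/k\rceil}$. Then $f^k=h^ku^p\cdot u^j$ with $0\le j<k$, and both of the required inequalities follow. $\square$

*Proof of Theorem 5.1.* Put
$$
\kappa=\lfloor kd/p+(4d+2)\lambda\rfloor+2,\qquad
\nu=\lceil(1-\theta_k)d\rceil+\kappa,\qquad
m=d-\nu-\kappa=\lfloor\theta_kd\rfloor-2\kappa .
$$
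Then
$$
q^{-m-1}<q^{2\kappa-\theta_kd}\le(k+2)^{8d+4}q^{4-(\theta_k-2k/p)d}.
$$
So it suffices to show that $\mu(\alpha,d)\le q^{-m-1}$, and we may assume that $m\ge1$.

Let $d_0=d-\nu$ and $m_0=m+k\nu$. Then $kd_0-m_0=(k-1)d-(2k-1)\nu+\kappa$, and (H) becomes
$$
(k^2-1)d+(2k+1)\kappa\le(3k^2+k-1)\nu .
$$
This holds because $1-\theta_k=(k^2-1)/(3k^2+k-1)$ and $2k+1\le3k^2+k-1$.

If there is a transcendental $(d_0,m_0)$-approximant, we use Proposition 5.3. Since $\nu\ge kd/p$, it gives a non-zero $f\in\mathbf F_q[t]$ with $\deg f\le d$ and $\deg\{\alpha f^k\}<-m$.

If there is none, we use Corollary 4.3. Its hypothesis holds because
$$
d-m-\nu-\lfloor kd/p\rfloor=\kappa-\lfloor kd/p\rfloor\ge\lfloor(4d+2)\lambda\rfloor+2 .\qquad\square
$$

We end by explaining what separates Theorem 5.1 from the full conjecture. Corollary 4.3 gives an exponent arbitrarily close to $1$, for large fixed $p$, whenever the relevant approximants are finite in number. Beyond the range (H), we cannot show that the transcendental approximants satisfy a common first order equation. They might then form a connected family, defined over $\mathbf F_q$, which has no member over $\mathbf F_q$. For such a family we do not know that Frobenius has trace zero on each local cohomology group, and this is what the proof of Proposition 4.2 requires.

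## APPENDIX: Cohomology of varieties defined by few equations

Let $X\subseteq\mathbf P^d$ be defined over $\overline{\mathbf F}$ by $m$ forms of degree $k\ge 2$, where $1\le m<d$, and let $N=d-m$. We do not assume that $X$ has dimension $N$. The following facts were used in §4.

**(A1)** *The restriction map $H^i(\mathbf P^d)\to H^i(X)$ is an isomorphism for $i<N$.*

The complement of $X$ is a union of $m$ affine open sets. By Artin's vanishing theorem and the Mayer–Vietoris sequence, it has no cohomology above degree $d+m-1$. It is smooth of dimension $d$, so by duality its cohomology with compact supports vanishes in degrees at most $N$. The assertion follows from the exact sequence of the pair.

**(A2)** *Let $X'$ be open in $X$, and let $T$ be closed in $X'$ with $\dim T\le N-c$. Then $H^i_T(X')=0$ for $i<c$. Hence $H^i(X')\cong H^i(X'-T)$ for $i\le c-2$.*

Extension by zero along an affine open immersion is exact for the perverse $t$-structure ([BBD], §4.1). Consequently, restriction to the zero locus of one function carries ${}^pD^{\ge0}$ into ${}^pD^{\ge-1}$. Applying this $m$ times, locally on $\mathbf P^d$, we find that $\mathbf Q_\ell[N]$ lies in ${}^pD^{\ge0}(X)$. Its $!$-restriction to $T$ lies in ${}^pD^{\ge0}(T)$, and so has no cohomology in degrees less than $-\dim T$. This is the assertion.

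**(A3)** *The total dimension of $H^*(X)$ is at most $(k+2)^{2d}$.*

By Theorem 12 of [Ka] (see also the introduction of [WZ]), a subvariety of $\mathbf A^n$ defined by $m$ equations of degree at most $k$ has total Betti number with compact supports at most $3(k+2)^{n+m}$. Decomposing $\mathbf P^d$ into affine spaces, we obtain the bound
$$
\sum_{n=0}^d3(k+2)^{n+m}\le4(k+2)^{d+m}\le(k+2)^{2d}.
$$
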